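\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{natbib,parskip,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}[1]{\mathbb{I}\{#1\}}

\title{A Single-Potential Proof of Optimal Regret\\
for Online Market Making with Limit Order Book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online market making with limit order book feedback, where the
learner sees a trader's valuation only in rounds without a trade. For i.i.d.\
valuations and market prices set by an adaptive adversary, \citet{vischi} proved
that regret $\mathcal{O}(\sqrt{T}\log(T/\delta))$ is attainable with probability
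$1-\delta$. Their proof combines a regret bound for estimated losses with three
concentration arguments. We give a proof that needs none of these four steps. It
follows one potential, the exponentiated regret to a price divided by the
probability of drawing that price. An elementary calculation bounds the expected
growth of this potential in one round, and a single use of Markov's inequality
gives regret at most $8\sqrt{T}\log(50T)+4\sqrt{T}\log(1/\delta)$. The same
calculation applies to the algorithm of \citet{vischi} with its original
parameters, and so proves their theorem as stated.
\end{abstract}

\section{Introduction}

A market maker offers to buy an asset at one price, the bid, and to sell it at
another, the ask. A wide spread makes each trade more profitable but makes trades
rarer. The right balance depends on the traders' valuations and on the market
price, and neither is known when the quotes are posted. Online learning measures
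the cost of this ignorance by the regret against the best fixed pair of quotes.

\citet{cesa25} analyze this problem when the learner is told only the market
price and the direction of the trade, and find regret of order $T^{2/3}$ even for
regular stochastic instances. \citet{maran} add the information found in a limit
order book: a trader who does not trade discloses their valuation. With i.i.d.\
valuations and oblivious adversarial prices, they obtain expected regret
$\widetilde{\mathcal{O}}(T^{2/3})$. The main theorem of
\citet[Theorem~4.3]{vischi} lowers this to $\mathcal{O}(\sqrt{T}\log(T/\delta))$,
with probability $1-\delta$ and against an adaptive adversary.

That theorem is proved in the customary way for bandit algorithms. One first
bounds the regret measured in importance-weighted loss estimates, and then shows
that each estimated quantity is close to its true counterpart. The estimates have
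a large range, and most of the proof is spent controlling them. This suggests the
following question:
\begin{quote}
\centering
\emph{Can the true regret be bounded directly, without passing through the regret
in estimated losses?}
\end{quote}
We show that it can, by a self-contained argument whose only probabilistic tools
are conditional expectation and Markov's inequality.

\subsection{Original Contributions}

We keep the model, the regret notion and the rate of \citet{vischi}. We also keep
their design, in which the bid and the ask are drawn by separate learners, sorted,
and used to recover the losses of all prices between them. Our contribution is the
analysis.
\begin{itemize}
\item \textbf{One inequality for both regret and concentration.}
Let $r(x)$ be the true regret to a price $x$ and $p(x)$ the probability of drawing
it. We show that $e^{r(x)/\sqrt{T}}/p(x)$ grows in expectation by a factor
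$1+\mathcal{O}(\log T/T)$ per round (Lemma~\ref{lem:step}). Since $p(x)\le1$, this
bounds an exponential moment of the regret.
\item \textbf{The main theorem at full strength.}
We obtain the bound with explicit constants, for every valuation distribution,
against an adaptive adversary, and with parameters that do not depend on $\delta$
(Theorem~\ref{thm:main}). We present the proof for the update rule that makes it
shortest, and then check that it covers the original algorithm
(Theorem~\ref{thm:original}).
\end{itemize}
Table~\ref{tab:comparison} sets the two proofs side by side.

\begin{table}[t]
\caption{The steps of the two proofs.}
\label{tab:comparison}
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ll}
\toprule
\textbf{Step} & \citet{vischi} & \textbf{This paper}\\
\midrule
Sorting and rounding & Lemmas 3.1 and 3.2 & Lemma~\ref{lem:reduction}\\
Harmonic sum & Lemma 4.2 & Lemma~\ref{lem:harmonic}\\
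\midrule
Regret in estimated losses & Lemma B.1 & not needed\\
Concentration of the comparator's estimates & Lemma B.2 & not needed\\
Concentration of the learner's estimates & Lemma B.3 & not needed\\
Concentration of the sampled losses & Hoeffding's bound & not needed\\
One-round potential inequality & not used & Lemma~\ref{lem:step}\\
\midrule
Conclusion & five-term split, union bound & Markov's inequality\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Works}

The regret-based study of market making goes back to \citet{abernethy}. The
closest work to ours is \citet{vischi}, which contains the only earlier proof of
the theorem that we know. Lemmas~\ref{lem:reduction} and~\ref{lem:harmonic} are
versions of their lemmas, reproved here more briefly. \citet{maran2} use order
book feedback under inventory constraints, in a stochastic model with no market
price.

Observing an interval of prices is a case of learning with side observations
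\citep{mannor}. Harmonic sums like that of Lemma~\ref{lem:harmonic} appear for
one-sided feedback in \citet{cesa17} and for two-point feedback in \citet{zuo}.
One could also treat each quote as a feedback-graph problem and appeal to the
high-probability analysis of implicit exploration \citep{kocak,neu}. That route
moves the estimation and concentration steps into the cited theorem, and it adds a
graph-theoretic lemma.

The ingredients of our potential have precedents. Our update is exponential
weights applied to the logarithmic smoothing estimator of \citet{sakhi}, and a
similar logarithm appears in the analysis of \citet{neu}. Tracking the regret to
an action together with the logarithm of its inverse probability is classical, and
\citet{dani} use it against adaptive adversaries. Per-round exponential moment
conditions underlie the high-probability forms of exploration by optimization
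\citep{lattimore,foster}. Here we combine these ideas into one inequality that can
be checked by hand.

\section{Preliminaries}

The interaction lasts $T\ge2$ rounds. Round $t$ proceeds as follows.
\begin{enumerate}
\item The adversary fixes a hidden market price $M_t\in[0,1]$. It may randomize
and may use everything that happened in earlier rounds.
\item The learner posts a bid $B_t$ and an ask $A_t$ with $0\le B_t\le A_t\le1$.
\item A valuation $V_t\in[0,1]$ is drawn, independently of all the above, from a
fixed unknown distribution with c.d.f.\ $F$. The learner earns
$u^A_t(A_t)+u^B_t(B_t)$, where
\[
u^A_t(x)=(x-M_t)\ind{V_t>x},\qquad u^B_t(x)=(M_t-x)\ind{V_t\le x}.
\]
\item The learner sees $M_t$ and which of the events $V_t\le B_t$,
$B_t<V_t\le A_t$ and $V_t>A_t$ occurred. In the middle case it also sees $V_t$.
\end{enumerate}
No regularity is required of $F$. We write $\E_t$ and $\Prob_t$ for conditioning
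on all earlier rounds and on $M_t$. Under $\Prob_t$, the learner's random draws in
round $t$ are independent of $V_t$. Logarithms are natural.

\subsection{Performance Metric}

Averaging over the valuation gives the expected utilities
\[
U^A_t(x)=(x-M_t)(1-F(x)),\qquad U^B_t(x)=(M_t-x)F(x),\qquad
U_t(a,b)=U^A_t(a)+U^B_t(b).
\]
As in \citet[Equation~(1)]{vischi}, the regret is the random variable
\[
R_T=\sup_{0\le b\le a\le1}\ \sum_{t=1}^T\bigl(U_t(a,b)-U_t(A_t,B_t)\bigr).
\]
For each side $s\in\{A,B\}$ we use the loss $\ell^s_t=(1-u^s_t)/2$ and its
conditional mean $\bar\ell^s_t=(1-U^s_t)/2$. Both take values in $[0,1]$.

\section{Warm up: One Quote at a Time}\label{sec:warmup}

We first separate the bid from the ask. Fix an integer $K\ge1$ and the grid
$\G=\{0,1/K,\dots,1\}$. Suppose that in each round the learner picks
$X^A_t,X^B_t\in\G$ and posts them in sorted order:
\begin{equation}\label{eq:sort}
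A_t=\max\{X^A_t,X^B_t\},\qquad B_t=\min\{X^A_t,X^B_t\}.
\end{equation}
The regret of side $s$ to a grid price $x$ after $t$ rounds is
\[
r^s_t(x)=\sum_{\tau=1}^t\bigl(\bar\ell^s_\tau(X^s_\tau)-\bar\ell^s_\tau(x)\bigr).
\]

\begin{lemma}\label{lem:reduction}
For every realization, $R_T\le 4\max_{s,x}r^s_T(x)+2T/K$.
\end{lemma}

The lemma holds because sorting cannot lower the utility, and because rounding a
profitable bid up, or a profitable ask down, cannot lose a trade. The proof is in
Appendix~\ref{app:warmup}.

\section{Optimal Bounds for the Limit Order Book Case}\label{sec:lob}

\subsection{Algorithm}

Algorithm~\ref{alg:main} keeps one weight vector for each side and draws the two
prices independently. Let
\[
O_t(x)=\ind{B_t\le x\le A_t},\qquad Q_t(x)=\E_t[O_t(x)].
\]
The learner can compute $Q_t(x)$ from its two sampling distributions, since
$1-Q_t(x)$ is the probability that both draws are below $x$ or both are above it.

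If $O_t(x)=1$, the feedback determines $\ind{V_t\le x}$. Indeed, $V_t\le B_t$
implies $V_t\le x$, $V_t>A_t$ implies $V_t>x$, and otherwise $V_t$ is seen. As
$M_t$ is also seen, both $\ell^A_t(x)$ and $\ell^B_t(x)$ are known. The update in
Line~\ref{line:update} can therefore be carried out.

\begin{algorithm}[ht]
\caption{Market Making with Reciprocal Updates}\label{alg:main}
\begin{algorithmic}[1]
\State Set $\eta=1/\sqrt{T}$, $K=\lceil\sqrt{T}\rceil$, and
$w^A_1=w^B_1=1$ on $\G$
\For{$t=1,\dots,T$}
\State Draw $X^A_t\sim p^A_t$ and $X^B_t\sim p^B_t$ independently, where
$p^s_t=w^s_t/\sum_{y\in\G}w^s_t(y)$
\State Post the sorted quotes \eqref{eq:sort} and receive the feedback
\State For $s\in\{A,B\}$ and $x\in\G$, set\label{line:update}
\[
w^s_{t+1}(x)=\frac{w^s_t(x)}{1+\alpha^s_t(x)},\qquad\text{where }
\alpha^s_t(x)=\frac{\eta\,\ell^s_t(x)\,O_t(x)}{Q_t(x)}
\]
\EndFor
\end{algorithmic}
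\end{algorithm}

The update makes the \emph{reciprocal} weight linear in the importance-weighted
loss. Thus $1/w^s_t(x)$ is multiplied by a factor whose mean is exactly
$1+\eta\bar\ell^s_t(x)$, however small $Q_t(x)$ is.

\subsection{Theoretical Results}

The first lemma says that a price drawn by either side is typically one that is
often observed. Let $D=2\log(1+1/\eta)$.

\begin{lemma}\label{lem:harmonic}
For every round $t$ and side $s$, we have $Q_t>0$ on $\G$ and
$\displaystyle\sum_{x\in\G}\frac{p^s_t(x)}{Q_t(x)+\eta}\le D$.
\end{lemma}

Next, for $t=0,\dots,T$, define the potential
\[
\Phi^s_t(x)=\frac{\exp(\eta\,r^s_t(x))}{p^s_{t+1}(x)}.
\]

\begin{lemma}\label{lem:step}
For every round $t$, side $s$ and price $x\in\G$, we have
$\E_t[\Phi^s_t(x)]\le e^{\eta^2(3+D)}\,\Phi^s_{t-1}(x)$.
\end{lemma}

Two cancellations explain Lemma~\ref{lem:step}. The loss of $x$ lowers the regret
to $x$, and on average it raises the reciprocal weight of $x$ by the matching
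factor. The loss of the drawn price raises the regret, and on average the total
weight falls by almost the matching factor. Lemma~\ref{lem:harmonic} bounds the
shortfall.

Since $\eta^2T=1$, the expected potential grows by only a polynomial factor over
the whole horizon. This gives the main result.

\begin{theorem}\label{thm:main}
For every $F$ and every adaptive adversary, Algorithm~\ref{alg:main} satisfies
$\E\exp\bigl(R_T/(4\sqrt{T})\bigr)\le(50T)^2$. Hence, for every $\delta\in(0,1)$,
with probability at least $1-\delta$,
\[
R_T\le 8\sqrt{T}\log(50T)+4\sqrt{T}\log(1/\delta)
=\mathcal{O}\bigl(\sqrt{T}\log(T/\delta)\bigr).
\]
\end{theorem}

The three statements are proved in Appendix~\ref{app:lob}.

\section{The Original Algorithm}\label{sec:original}

The limit order book algorithm of \citet{vischi}, with the parameters
$K=\lceil\sqrt{T}\rceil$ and $\beta=\eta=1/\sqrt{T}$ of their theorem, differs
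from Algorithm~\ref{alg:main} in three ways.
\begin{enumerate}
\item The two sides use the grids
$\G_B=\{(i+\frac14)/K:0\le i<K\}\cup\{1\}$ and
$\G_A=\{(i+\frac12)/K:0\le i<K\}\cup\{0\}$.
\item The bid $1$ and the ask $0$ always count as observed, so $O_t=Q_t=1$ there.
Their losses are determined by $M_t$ under the assumption $F(0)=0$ made in that
paper.
\item The update is
$w^s_{t+1}(x)=w^s_t(x)\exp\bigl(-\eta\,\ell^s_t(x)O_t(x)/(Q_t(x)+\eta)\bigr)$.
\end{enumerate}
These differences affect only the constants.

\begin{theorem}\label{thm:original}
If $F(0)=0$, then for every adaptive adversary and every $\delta\in(0,1)$, the
algorithm of \citet{vischi} satisfies
$R_T\le12\sqrt{T}\log(22T)+4\sqrt{T}\log(1/\delta)$ with probability at least
$1-\delta$.
\end{theorem}

This is their Theorem~4.3 with explicit constants. The proof is in
Appendix~\ref{app:original}.

\appendix
\section*{Appendix}
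The proofs follow the order of the statements.
\begin{itemize}
\item Appendix~\ref{app:warmup} proves the reduction of Section~\ref{sec:warmup}.
\item Appendix~\ref{app:lob} proves the results of Section~\ref{sec:lob}.
\item Appendix~\ref{app:original} treats the original algorithm.
\end{itemize}

\section{Warm up}\label{app:warmup}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Since $U^A_t(x)=U^B_t(x)+x-M_t$, every pair $(a,b)\in[0,1]^2$ satisfies
\[
U_t(a,b)=U^B_t(a)+U^B_t(b)+a-M_t.
\]
Exchanging the two prices changes only the term $a$. Hence
$U_t(A_t,B_t)\ge U_t(X^A_t,X^B_t)$.

Now fix $(a,b)$ and let $\mu=\frac1T\sum_tM_t$. Put $b'=\min\{b,\mu\}$ and
$a'=\max\{a,\mu\}$, and choose grid points $x\in[b',b'+1/K]$ and
$y\in[a'-1/K,a']$. Then
\begin{align*}
(\mu-b)F(b)&\le(\mu-b')F(x)\le(\mu-x)F(x)+1/K,\\
(a-\mu)(1-F(a))&\le(a'-\mu)(1-F(y))\le(y-\mu)(1-F(y))+1/K.
\end{align*}
In each line, the first inequality follows from the monotonicity of $F$ if the
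price was left unchanged. If it was replaced by $\mu$, the left side is
nonpositive and the middle is zero. Adding the lines and multiplying by $T$ gives
$\sum_tU_t(a,b)\le\sum_tU_t(y,x)+2T/K$. Therefore
\[
\sum_{t=1}^T\bigl(U_t(a,b)-U_t(A_t,B_t)\bigr)
\le 2r^A_T(y)+2r^B_T(x)+\frac{2T}{K},
\]
and the lemma follows by taking the supremum over $(a,b)$.
\end{proof}

\section{Optimal Bounds for the Limit Order Book Case}\label{app:lob}

In the next two proofs we fix $t$ and $s$, and write
$X,p,\ell,\bar\ell,\alpha,O,Q$ without these indices.

\begin{proof}[Proof of Lemma~\ref{lem:harmonic}]
Condition on the draw of the other side. If it is at least $x$, then $X\le x$
implies $O(x)=1$. Otherwise, $X\ge x$ implies $O(x)=1$. By independence,
\[
Q(x)\ge\min\{\Prob_t(X\le x),\,\Prob_t(X\ge x)\}\ge p(x)>0.
\]
Consequently,
\[
\sum_x\frac{p(x)}{Q(x)+\eta}
\le\sum_x\frac{p(x)}{\Prob_t(X\le x)+\eta}
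+\sum_x\frac{p(x)}{\Prob_t(X\ge x)+\eta}.
\]
Each sum on the right is a lower Riemann sum for
$\int_0^1\frac{dz}{z+\eta}=D/2$, with steps of length $p(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Set
\[
L=\sum_yp(y)\bar\ell(y),\qquad
\xi=e^{\eta\bar\ell(X)}-1,\qquad
\gamma=\sum_yp(y)\frac{\alpha(y)}{1+\alpha(y)}.
\]
The update divides the weight of $x$ by $1+\alpha(x)$ and multiplies the total
weight by $1-\gamma$. Thus
\begin{equation}\label{eq:ratio}
\frac{\Phi^s_t(x)}{\Phi^s_{t-1}(x)}
=e^{-\eta\bar\ell(x)}\,(1+\alpha(x))(1+\xi)(1-\gamma).
\end{equation}
The valuation is independent of the draws, so
$\E_t[\ell(y)O(y)]=\bar\ell(y)Q(y)$ for every $y$. In particular,
\begin{equation}\label{eq:alpha}
\E_t[\alpha(x)]\le\eta\bar\ell(x),
\end{equation}
in fact with equality. Also $\alpha/(1+\alpha)\ge\eta\ell O/(Q+\eta)$, so
Lemma~\ref{lem:harmonic} gives
\begin{equation}\label{eq:gamma}
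\E_t[\gamma]\ge\eta\sum_yp(y)\bar\ell(y)\Bigl(1-\frac{\eta}{Q(y)+\eta}\Bigr)
\ge\eta L-\eta^2D.
\end{equation}
From $e^z\le1+z+z^2$ on $[0,1]$, we get $0\le\xi\le2\eta$ and
$\E_t[\xi]\le\eta L+\eta^2$.

As $\alpha(x)$, $\xi$ and $\gamma$ are nonnegative,
\[
(1+\alpha(x))(1+\xi)(1-\gamma)
\le(1+\alpha(x))(1+\xi)-\gamma
\le1+(1+2\eta)\alpha(x)+\xi-\gamma.
\]
On taking expectations, the two terms $\eta L$ cancel. What remains is at most
\[
1+\eta\bar\ell(x)+\eta^2(3+D)\le\exp\bigl(\eta\bar\ell(x)+\eta^2(3+D)\bigr).
\]
Substituting this in \eqref{eq:ratio} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction}, $K\ge\sqrt{T}$ and $p^s_{T+1}\le1$,
\[
\exp\Bigl(\frac{R_T}{4\sqrt{T}}\Bigr)
\le e^{1/2}\max_{s,x}e^{\eta r^s_T(x)}
\le e^{1/2}\sum_{s,x}\Phi^s_T(x).
\]
The sum has $2(K+1)$ terms, and each starts from $\Phi^s_0(x)=K+1$. Applying
Lemma~\ref{lem:step} $T$ times, with $\eta^2T=1$, yields
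\begin{equation}\label{eq:moment}
\E\exp\Bigl(\frac{R_T}{4\sqrt{T}}\Bigr)\le2(K+1)^2e^{7/2+D}.
\end{equation}
Since $K+1\le3\sqrt{T}$ and $e^D=(1+\sqrt{T})^2\le4T$, the right side is at most
$72e^{7/2}T^2\le(50T)^2$. By Markov's inequality, $R_T$ exceeds
$4\sqrt{T}\log((50T)^2/\delta)$ with probability at most $\delta$.
\end{proof}

\section{Proof for the Original Algorithm}\label{app:original}

\begin{proof}[Proof of Theorem~\ref{thm:original}]
We run the same argument with side $s$ on the grid $\G_s$, which again has $K+1$
points. Lemma~\ref{lem:reduction} still holds, because $\G_B$ meets
$[b',b'+1/K]$ and $\G_A$ meets $[a'-1/K,a']$ for all $a',b'\in[0,1]$.
Lemma~\ref{lem:harmonic} still holds, because its proof uses only that the draws
are independent and that $O=1$ between them.

The update divides each weight by $1+\alpha$, where now $\alpha=e^z-1$ and
$z=\eta\ell O/(Q+\eta)\in[0,1)$. From $1+z\le e^z\le1/(1-z)$,
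\[
\alpha\le\frac{z}{1-z}\le\frac{\eta\ell O}{Q},
\qquad
\frac{\alpha}{1+\alpha}\ge\frac{z}{1+z}\ge\frac{\eta\ell O}{Q+2\eta}.
\]
The first bound gives \eqref{eq:alpha}. The second gives \eqref{eq:gamma} with
$2D$ in place of $D$, since $Q/(Q+2\eta)\ge1-2\eta/(Q+\eta)$. The rest of the
proof of Lemma~\ref{lem:step} uses only $\alpha\ge0$. So that lemma and
\eqref{eq:moment} hold with $2D$ in place of $D$, and
\[
\E\exp\Bigl(\frac{R_T}{4\sqrt{T}}\Bigr)\le288e^{7/2}T^3\le(22T)^3.
\]
Markov's inequality completes the proof.
\end{proof}

\end{document}
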